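\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}

\begin{document}
\baselineskip 14pt

\title[Generalized torsion and a random walk]{Generalized torsion in free products and a random walk on the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element $g \ne 1$ of a group is called a \textit{generalized torsion element} when $1$ can be written as a product of one or more conjugates of $g$.
Ito, Motegi and Teragaito showed that in a free product of torsion-free groups all such elements come from the factors, up to conjugacy.
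We give a short proof which uses only normal forms and tosses of a fair coin.
It involves no surfaces, diagrams or duality theorems.
The lower bound for stable commutator length which the original proof takes as an input follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

An element $g \ne 1$ of a group $G$ is called a \textit{generalized torsion element} when
\begin{equation}
\label{relation}
(x_1 g x_1^{-1}) \cdots (x_r g x_r^{-1}) = 1
\end{equation}
for some $r \ge 1$ and $x_1, \dots, x_r \in G$.
Such an element prevents $G$ from being bi-orderable.
Motegi and Teragaito \cite{MT} conjectured that this is the only obstruction among $3$--manifold groups.
Their conjecture, since disproved by Cai and Clay \cite{CC}, led Ito, Motegi and Teragaito to the following result on connected sums.

\begin{theorem}[\cite{IMT}]
\label{prime}
Let $M_1, \dots, M_n$ be the prime summands of a compact orientable $3$--manifold $M$.
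\begin{enumerate}
\item
Generalized torsion occurs in $\pi_1(M)$ exactly when it occurs in some $\pi_1(M_i)$.
\item
When all the groups $\pi_1(M_i)$ are torsion-free,
each generalized torsion element of $\pi_1(M)$ has a conjugate which is a generalized torsion element of some $\pi_1(M_i)$.
\end{enumerate}
\end{theorem}

They derived it from their main theorem, which answers Problem 16.49 of the Kourovka Notebook \cite{KM}.

\begin{theorem}[\cite{IMT}]
\label{main}
Let $G_1, \dots, G_n$ be torsion-free groups and $G = G_1 * \cdots * G_n$.
Each generalized torsion element of $G$ has a conjugate which lies in some $G_i$ and is a generalized torsion element of $G_i$.
In particular, generalized torsion occurs in $G$ exactly when it occurs in some $G_i$.
\end{theorem}

The difficulty is to exclude (\ref{relation}) when $g$ is not conjugate into a factor.
In \cite{IMT} this is done with stable commutator length.
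By Bavard duality \cite{Ba}, the relation (\ref{relation}) forces $\mathrm{scl}(g) < \frac{1}{2}$,
whereas $\mathrm{scl}(g) \ge \frac{1}{2}$ by a theorem of Chen \cite{Chen}.
Chen's proof decomposes surfaces mapped to a wedge of classifying spaces and estimates a linear programming problem.
One can bypass the duality by quoting Ivanov and Klyachko \cite{IK},
whose proof uses surgery on diagrams over free products and the car-crash lemma.
The later work \cite{CC} on amalgams again treats these elements by stable commutator length.
Arguments without surfaces were found by Heuer \cite{He} and by Chen and Heuer \cite{CH},
but for free products they require left-orderable factors.
Even a group without generalized torsion need not be left-orderable \cite{CC}.

The purpose of this note is to prove Theorem~\ref{main} directly.
We write down a function $\phi$ with the properties below.
It follows in a few lines that $\phi(1) = 0$, while $\phi \ge 1$ on the left side of (\ref{relation}).

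\begin{theorem}
\label{function}
Let $A$ and $B$ be groups, let $\ell \ge 2$ be even, and let $g = c_0 c_1 \cdots c_{\ell-1}$,
where $c_i \in A$ for even $i$, $c_i \in B$ for odd $i$, and every $c_i$ has infinite order.
Then there is a function $\phi : A * B \to \mathbb{R}$ such that
\[
\phi(g^m) = 2m, \qquad \phi(x^{-1}) = -\phi(x), \qquad |\phi(x) + \phi(y) - \phi(xy)| \le 1
\]
for all integers $m \ge 0$ and all $x, y \in A * B$.
\end{theorem}

To compute $\phi(x)$, we let the letters of $x$ push a token along the periodic sequence $(c_i)$ and count the periods it covers.
The closest precedent is the construction of circle quasimorphisms on the free group by Chen and Heuer \cite[Section~4 of the 2019 version]{CH},
combined with Heuer's idea \cite{He} of replacing each letter by its sign in a left order.
Our sign functions are of the kind used by Rolli \cite{Ro} for split quasimorphisms,
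and comparing positions in the cyclic word $g$ is central to \cite{Chen, IK} as well.
What appears to be new is the way of dispensing with an order.
At position $i$ only the powers of $c_i$ get a sign, a coin decides for every other letter, and we average.

Section~\ref{section:free_product} contains the proofs of all three theorems.
In Section~\ref{section:scl} we recover the bound $\mathrm{scl}(g) \ge \frac{1}{2}$.
The examples of \cite{IMT} concerning torus decompositions are a separate matter, which we do not discuss.

\section{Random walks and generalized torsion in free products}
\label{section:free_product}

Until Subsection~\ref{proof_main} we keep the notation of Theorem~\ref{function}.
We define $c_i$ for all $i \in \mathbb{Z}$ by $c_{i + \ell} = c_i$.
The symbol $\equiv$ means congruence modulo $\ell$.

\subsection{Basic facts on words and signs}

A \emph{letter} is an element of $A \cup B$, possibly $1$,
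and a \emph{word} is a finite sequence of letters, possibly empty.
We write $|u|$ for the length of a word $u$,
and $\bar{u}$ for the word obtained by reversing $u$ and inverting each letter.
Every $x \in A * B$ is represented by a unique word $a_0 a_1 \cdots a_{2q}$
with $a_t \in A$ for even $t$, $a_t \in B$ for odd $t$, and $a_t \ne 1$ for $0 < t < 2q$.
This is the reduced word of $x$, padded with $1 \in A$ at the ends where necessary.
We call it the \emph{normal form} of $x$. Its length is always odd.

For $i \in \mathbb{Z}$ and a letter $a$, put
\[
s_i(a) =
\begin{cases}
1 & \text{if $a = c_i^{t}$ with $t > 0$},\\
-1 & \text{if $a = c_i^{t}$ with $t < 0$},\\
0 & \text{otherwise}.
\end{cases}
\]
This is well defined because $c_i$ has infinite order.
For $a, b$ in the same factor,
\begin{equation}
\label{sign}
s_i(a^{-1}) = -s_i(a), \qquad |s_i(a) + s_i(b) - s_i(ab)| \le 1.
\end{equation}
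Indeed, either at most one of $a, b, ab$ lies in $\langle c_i \rangle$, or all three do,
and in the latter case this is the inequality for signs of integers.

For $d \in \mathbb{Z}$, put
\[
h(d) = \lfloor d/\ell \rfloor + \lceil d/\ell \rceil .
\]
Thus $h(t\ell) = 2t$, and $h(d) = 2t+1$ for $t\ell < d < (t+1)\ell$.
The function $h$ is odd, and $h(d + e) = h(d) + h(e)$ whenever $e \equiv 0$.
Since $\ell$ is even, for \emph{even} $d$ and $\varepsilon = \pm 1$ we have
\begin{equation}
\label{step}
h(d + \varepsilon) =
\begin{cases}
h(d) + \varepsilon & \text{if $d \equiv 0$},\\
h(d) & \text{otherwise}.
\end{cases}
\end{equation}

\subsection{The random walk of a word}

Given a word $u$, place a token at $0 \in \mathbb{Z}$ and read $u$ from left to right.
If the token is at $i$ and the next letter is $a$, move it to $i + s_i(a)$ when $s_i(a) \ne 0$.
When $s_i(a) = 0$, move it to $i+1$ or $i-1$ according to a fresh toss of a fair coin.
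In both cases the step is $\pm 1$ and has mean $s_i(a)$.
Let $X_u$ be the final position; it has the parity of $|u|$.
We define
\[
\phi(x) = \E\, h(X_z), \qquad \text{where $z$ is the normal form of $x$}.
\]
All expectations here are finite averages.

The point is that $\phi(x)$ can also be computed by two tokens which read the normal form from opposite ends.
Put
\[
\kappa(i, j, a) =
\begin{cases}
h(i - j) + s_i(a) & \text{if $i \equiv j$},\\
h(i - j) & \text{otherwise}.
\end{cases}
\]

\begin{lemma}
\label{two_tokens}
Suppose that the normal form of $x$ is $u\, a\, \bar{v}$, where $a$ is a letter.
If $I$ and $J$ are independent and distributed as $X_u$ and $X_v$, then $\phi(x) = \E\, \kappa(I, J, a)$.
\end{lemma}

\begin{proof}
For words $p$ and $q$, let $F(p, q) = \E\, h(X_p - X_q)$, the two walks being run independently.
The normal form $z = u a \bar{v}$ has odd length, so $I - J$ is even.
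If the first token goes on to read $a$, the difference $I - J$ changes by $\pm 1$, with conditional mean $s_I(a)$.
If instead the second token goes on to read $a^{-1}$, it changes by $\pm 1$, with conditional mean $-s_J(a^{-1}) = s_J(a)$.
By (\ref{step}) the change affects $h$ only when $I \equiv J$, and then $s_I = s_J$.
Hence
\[
F(ua, v) = \E\, \kappa(I, J, a) = F(u, v a^{-1}).
\]
This applies to each letter of $z$, so $F(p, q)$ has the same value for all ways of cutting $z$ as $p \bar{q}$.
When $q$ is empty, that value is $\phi(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{function}]
The normal form of $g^m$ is $c_0 c_1 \cdots c_{m\ell - 1}\, 1$.
The token goes straight to $m\ell$ and then takes one fair step, so $\phi(g^m) = 2m$.
Since $\kappa(j, i, a^{-1}) = -\kappa(i, j, a)$, Lemma~\ref{two_tokens} gives $\phi(x^{-1}) = -\phi(x)$.

Given $x$ and $y$, write their normal forms as $u\, a\, \bar{v}$ and $v\, b\, \bar{w}$,
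where $a, b$ are letters and the word $v$, which may be empty, is as long as possible.
The lengths $|u|, |v|, |w|$ have the same parity, so $a$ and $b$ lie in the same factor.
If $ab = 1$, then $u$ or $w$ is empty, for otherwise $v$ could be replaced by $vb$.
Therefore $u\, (ab)\, \bar{w}$ is the normal form of $xy$.
Take independent $I, J, K$ distributed as $X_u, X_v, X_w$.
By Lemma~\ref{two_tokens},
\[
\phi(x) + \phi(y) - \phi(xy) = \E \big[ \kappa(I, J, a) + \kappa(J, K, b) - \kappa(I, K, ab) \big].
\]
We check that the bracket always lies in $[-1, 1]$.

If no two of $I, J, K$ are congruent, no sign term appears, and the bracket equals
\[
1 + 2 \left( \left\lfloor \frac{I-J}{\ell} \right\rfloor + \left\lfloor \frac{J-K}{\ell} \right\rfloor - \left\lfloor \frac{I-K}{\ell} \right\rfloor \right) = \pm 1.
\]
Otherwise one of the three differences is a multiple of $\ell$, so $h(I-J) + h(J-K) = h(I-K)$ and only sign terms remain.
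If exactly two of $I, J, K$ are congruent, there is a single such term.
If all three are congruent, the bracket is $s_I(a) + s_I(b) - s_I(ab)$, and (\ref{sign}) applies.
\end{proof}

\subsection{Proofs of Theorems~\ref{main} and \ref{prime}}
\label{proof_main}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $g \in G$ is not conjugate into any $G_i$.
After conjugation, the reduced word of $g$ begins in one factor, which we call $A$, and ends in another.
Let $B$ be the free product of the factors other than $A$.
It is torsion-free, since an element of finite order in a free product is conjugate into a factor \cite[Theorem~IV.1.6]{LS}.
So $g \in A * B = G$ has the form required in Theorem~\ref{function}.
Let $\phi$ be the function given there.

For a conjugate $y = x g x^{-1}$ and any $m \ge 1$,
\[
2m - 2 \le \phi(x g^m x^{-1}) = \phi(y^m) \le m\, \phi(y) + (m - 1).
\]
Dividing by $m$ and letting $m \to \infty$, we get $\phi(y) \ge 1$.
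Hence any conjugates $y_1, \dots, y_r$ of $g$, with $r \ge 1$, satisfy
\[
\phi(y_1 \cdots y_r) \ge r - (r - 1) = 1.
\]
Since $\phi(1) = 0$, the element $g$ is not a generalized torsion element.

Thus every generalized torsion element of $G$ has a conjugate $g$ in some $G_i$,
and $g \ne 1$ satisfies a relation (\ref{relation}) in $G$.
The retraction $G \to G_i$ which kills the other factors fixes $g$
and turns this into a relation of the same form in $G_i$.
So $g$ is a generalized torsion element of $G_i$.
Conversely, a relation (\ref{relation}) in $G_i$ holds in $G$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prime}]
We have $\pi_1(M) = \pi_1(M_1) * \cdots * \pi_1(M_n)$.
If all the factors are torsion-free, both assertions are contained in Theorem~\ref{main}.
Otherwise some $\pi_1(M_i)$ has a nontrivial element of finite order.
It is a generalized torsion element of both $\pi_1(M_i)$ and $\pi_1(M)$, so (1) holds in this case too.
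\end{proof}

\section{Random walks and stable commutator length}
\label{section:scl}

For $g \in [G, G]$, the \emph{stable commutator length} is $\mathrm{scl}(g) = \lim_{m \to \infty} \mathrm{cl}(g^m)/m$,
where $\mathrm{cl}(x)$ is the least $r$ such that $x$ is a product of $r$ commutators.
Theorem~\ref{function} gives at once the following result of Chen and of Ivanov and Klyachko,
which goes back to Duncan and Howie \cite{DH} for locally indicable factors.

\begin{corollary}[\cite{Chen, IK}]
Let $G$ be as in Theorem~\ref{main}, and suppose that $g \in G$ is not conjugate into a factor.
If $g^m$ is a product of $r$ commutators, where $m, r \ge 1$, then $m \le 2r - 1$.
In particular, $\mathrm{scl}(g) \ge \frac{1}{2}$ when $g \in [G, G]$.
\end{corollary}

\begin{proof}
Conjugate $g$ and choose $\phi$ as in the proof of Theorem~\ref{main}.
A product of $r$ commutators is a product of $4r$ elements whose values under $\phi$ cancel in pairs.
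Hence $2m = \phi(g^m) \le 4r - 1$.
\end{proof}

\begin{example}
If $\ell = 2$, then $h(d) = d$, and $\phi(x)$ is the sum of $s_0(a)$ over the letters $a \in A$ of $x$ and of $s_1(b)$ over its letters $b \in B$.
This is one of Rolli's split quasimorphisms \cite{Ro}.
No such sum can handle $g = a b a^{-1} b^{-1}$, where $a$ and $a^{-1}$ must both count positively.
This is why the sign of a letter has to depend on the position of the token.
\end{example}

\begin{remark}
The absence of torsion was used only to make the functions $s_i$ well defined.
Some assumption is needed: in $\langle a \mid a^2 \rangle * \langle b \mid b^2 \rangle$ the element $ab$ is conjugate to its inverse.
\end{remark}

When the letters $c_i$ merely have order at least $N$,
the surface method still gives $\mathrm{scl}(g) \ge \frac{1}{2} - \frac{1}{N}$ \cite{Chen}.
This suggests a final question.

\begin{question}
Can the bound $\frac{1}{2} - \frac{1}{N}$ be obtained from a similar walk with biased coins?
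\end{question}

\end{document}
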